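# The spectral dimension of infinite looptrees: a short proof by random marking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björnberg and Stefánsson proved that the infinite looptree of a critical Galton–Watson tree has spectral dimension $2\alpha/(\alpha+1)$ when the offspring law is attracted to a stable law of index $\alpha\in(1,2]$. We give a short, self-contained proof of both the quenched and the annealed statement. We mark vertices independently at random, and bound the Green function by following the path to the first mark. The argument uses no tail assumption, so it gives the order of the return probability for every nondegenerate critical offspring law.

## 1. Introduction

### The model

Let $\xi$ have law $(\pi_k)_{k\ge0}$ and generating function $f$. Assume that $\mathbb E\xi=1$ and $\pi_1<1$, so that $\pi_0>0$. A *GW tree* is a Galton–Watson tree with this offspring law. It is almost surely finite.

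*Kesten's tree* $\mathcal T$ [9] is a plane tree with special and normal vertices. Its root $o$ is special. A special vertex has $k$ children with probability $k\pi_k$. One of them, chosen uniformly, is special, and the others are normal. A normal vertex has $k$ children with probability $\pi_k$, all normal. All choices are independent.

The *infinite looptree* $\mathcal L$ has the same vertices as $\mathcal T$. Each vertex with $k\ge1$ children is joined with them, in planar order, into a cycle of length $k+1$. For $k=1$ this is a double edge; a single edge would not change the proof. All degrees are at most $4$. Looptrees were introduced in [5], and $\mathcal L$ is the local limit of the looptree of a GW tree conditioned to be large [4, 8].

Write $d$ for the graph distance in $\mathcal L$, and $p_n(x,y)$ for the transition probabilities of simple random walk on $\mathcal L$. The quenched and annealed spectral dimensions are
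$$
d_s=-2\lim_{n\to\infty}\frac{\log p_{2n}(o,o)}{\log n},\qquad
\bar d_s=-2\lim_{n\to\infty}\frac{\log \mathbb E\,p_{2n}(o,o)}{\log n}.
$$
The first limit does not depend on the base point, since $p_{2n+2k}(x,x)\ge4^{-2k}p_{2n}(y,y)$ for $k=d(x,y)$.

### Results

**Theorem 1.** *Suppose that, for some $\alpha\in[1,2]$,*
$$
\mathbb E[\xi^2;\,\xi\le x]=x^{2-\alpha+o(1)}\qquad(x\to\infty).\tag{1}
$$
*Then $d_s=2\alpha/(\alpha+1)$ almost surely, and $\bar d_s=2\alpha/(\alpha+1)$.*

We deduce this from a sharper statement. Put $\psi(q)=f(1-q)-(1-q)$. For $t>1/\pi_0$, let $r(t)$ be the solution $r>1$ of
$$
\frac{r}{\psi(1/r)}=t.\tag{2}
$$
Section 2 shows that it exists and is unique.

**Theorem 2.** *For every offspring law with $\mathbb E\xi=1$ and $\pi_1<1$, there are $c,C>0$ such that, for all large $n$,*
$$
c\,\frac{r(n)}n\le\mathbb E\,p_{2n}(o,o)\le C\,\frac{r(n)}n .
$$
*Moreover, almost surely, for all large $n$,*
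$$
(\log n)^{-19}\,\frac{r(n)}n\le p_{2n}(o,o)\le(\log n)^{3}\,\frac{r(n)}n .
$$

### Previous work

Björnberg and Stefánsson [4, Theorems 1.1 and 1.2] proved Theorem 1 when $\alpha\in(1,2]$ and the left side of (1) equals $x^{2-\alpha}$ times a slowly varying function. Under the same hypothesis they proved Theorem 2, with unspecified powers of the logarithm [4, Theorem 3.1(1),(3)]. Their volume function $v(r)$ is asymptotic to $1/\psi(1/r)$.

Their proof verifies the hypotheses of the heat kernel theorem of Kumagai and Misumi [10]. This requires:

- a height bound for finite looptrees, obtained from the Łukasiewicz path;
- negative moments of the volume of balls;
- the mean volume of balls, obtained from a recursion and Karamata's Tauberian theorem;
- a lower bound on the resistance to the complement of a ball, obtained from a case analysis of separating sets.

Archer later treated general decorated Galton–Watson trees with $\pi_k\sim ck^{-1-\alpha}$ and $\alpha\in(1,2)$, again through volume estimates, resistance estimates and [10]; see [3]. She also found the spectral dimension of the continuum looptree [2]. To my knowledge, the proof in [4] is the simplest existing proof of its theorem.

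### What is new

The proof below uses neither [10] nor any of the four ingredients above. Its main new step is Lemma 5, together with the way that lemma is used to bound the Green function. The only fact quoted from branching process theory is that a GW tree is finite.

Regular variation plays no role. As a by-product, Theorem 2 holds for all nondegenerate critical laws, and Theorem 1 includes $\alpha=1$. The further results of [4] on volumes and exit times of balls are not needed, and are not reproved here.

Several ideas are borrowed. Generating functions of return probabilities were used for trees with a spine by Durhuus, Jonsson and Wheater [6] and by Stefánsson and Zohren [11], and our test function is a variational version of their "hull" bound. The marks are the ghost field of percolation theory (see [1]). Following the first marked branch is analogous to Geiger's decomposition along the leftmost surviving line [7]. Lemma 3 is standard, and Lemma 6 is a shorter form of the Wald argument in [4, Lemma 2.5]. Both are proved in full.

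## 2. Preliminaries

### Numbering the children

Number the children of a vertex $x$ as $x1,\dots,xk$, alternately from the two ends: first, last, second, second to last, and so on. The cycles are glued at single vertices in a tree-like way, so
$$
d(o,xj)=d(o,x)+\lceil j/2\rceil.\tag{3}
$$
The renumbering depends only on $k$, so the description of $\mathcal T$ above remains valid.

Suppose a special vertex has $K$ children, of which number $J$ is special. Then $\mathbb P(K=k,J=j)=\pi_k$ for $1\le j\le k$. Hence
$$
\mathbb P(J=j)=\mathbb P(\xi\ge j),\qquad \mathbb P(J\ge2)=\pi_0,\qquad K+1-J\overset{\mathrm d}=J.\tag{4}
$$

### The scale $r(t)$

For $q\in[0,1]$ put
$$
\phi(q)=\mathbb E\big[1-(1-q)^{J-1}\big]=\mathbb E\sum_{i=0}^{\xi-1}\big(1-(1-q)^i\big).\tag{5}
$$
Summing the geometric series gives $\psi(q)=q\phi(q)$. The function $\phi$ is continuous, increasing and concave, with $\phi(0)=0$ and $\phi(1)=\pi_0$. In particular,
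$$
\phi(q)\ge\pi_0q.\tag{6}
$$

Equation (2) now reads $t=r^2/\phi(1/r)$. The right side is continuous and equals $1/\pi_0$ at $r=1$. By monotonicity and concavity of $\phi$, multiplying $r$ by $a\ge1$ multiplies it by a factor between $a^2$ and $a^3$. So $r(t)$ is well defined, and
$$
b^{1/3}r(t)\le r(bt)\le b^{1/2}r(t)\qquad(b\ge1).\tag{7}
$$

### The Green function

For $t>0$, let
$$
a_k=\frac{p_k(o,o)}{\deg o},\qquad g(t)=\sum_{k\ge0}(1+1/t)^{-k-1}a_k .
$$
The function $g$ is increasing. We use the inner product $\langle u,v\rangle=\sum_x\deg(x)u(x)v(x)$. For square-summable $u$, put
$$
\mathcal E(u)=\sum_{\text{edges }xy}(u(x)-u(y))^2,\qquad Q_t(u)=\mathcal E(u)+\frac{\|u\|^2}{t}.
$$

**Lemma 3.** *For all $t>0$ and all integers $n\ge1$,*
$$
g(t)=\max_{u\ne0}\frac{u(o)^2}{Q_t(u)},\tag{8}
$$
$$
\frac{g(t)-8g(n)}{t}\le a_{2n}\le\frac{8g(n)}{n}.\tag{9}
$$

*Proof.* The transition operator $P$ is a self-adjoint contraction. Let $\delta=\mathbf 1_{\{o\}}/\deg o$, so that $\langle\delta,u\rangle=u(o)$ and $a_k=\langle\delta,P^k\delta\rangle$.

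The form $Q_t$ comes from the inner product $Q_t(u,v)=\langle u,(1+1/t-P)v\rangle$. The function $h=(1+1/t-P)^{-1}\delta$ satisfies $Q_t(u,h)=u(o)$ and $Q_t(h)=h(o)=g(t)$. So (8) is the Cauchy–Schwarz inequality, with equality at $u=h$.

For $k\ge2n$ we have $a_k=\langle P^n\delta,P^{k-2n}P^n\delta\rangle\le\|P^n\delta\|^2=a_{2n}$. This holds for every $n\ge0$. Writing $S=\sum_{k<2n}a_k$, we obtain
$$
na_{2n}\le S,\qquad g(t)\le S+ta_{2n}.
$$
Also $S\le(1+1/n)^{2n}g(n)\le8g(n)$. This gives (9). ∎

## 3. The Green function is of order $r(t)$

**Proposition 4.** *Let $t>1/\pi_0$ and $r=r(t)$. Then*
$$
\mathbb E\,g(t)\le\frac{10\,r}{\pi_0},\tag{10}
$$
$$
\mathbb P\big(g(t)<\varepsilon^2r/8\big)\le27\varepsilon\qquad(1/r\le\varepsilon\le1).\tag{11}
$$

Throughout this section, $q=1/r$, $z=1-q$ and $\phi=\phi(q)$.

Mark each vertex independently with probability $\theta$, where $\theta\in(0,1)$ is chosen so that **a GW tree contains a mark with probability exactly $q$**. This is possible because a GW tree $\tau$ is finite, so $1-\mathbb E(1-\theta)^{|\tau|}$ runs continuously from $0$ to $1$. Clearly $\theta\le q$.

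Conditioning on the number of children of the root gives $1-q=(1-\theta)f(1-q)$, that is, $\theta f(1-q)=\psi(q)=r/t$. Since $\pi_0\le f\le1$ on $[0,1]$,
$$
r\le\theta t\le r/\pi_0.\tag{12}
$$

### Upper bound: go to the first mark

The *subtree* of a vertex consists of that vertex and its descendants in $\mathcal T$. Call a vertex *good* if it is special or its subtree contains a mark. Every unmarked good vertex has a good child.

Search for a mark as follows. Start at $o$. If the current vertex is marked, stop. Otherwise, move to its good child with the smallest number.

**Lemma 5.** *The search almost surely stops, and its final vertex $X$ satisfies $\mathbb E\,d(o,X)\le4r/\pi_0$.*

*Proof.* Condition on the path followed so far and on the types of its vertices. If the current vertex is special, its subtree is a marked Kesten tree. If it is normal, its subtree is a marked GW tree conditioned to contain a mark. This follows by induction, because the decision to move to a child depends on that child's subtree only through the child being good.

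Let $L$ be the number of the child chosen next, with $L=0$ if the search stops. By (3), the step increases the distance from $o$ by at most $L$. Put
$$
\mu=\mathbb E\big[1+z+\dots+z^{J-1}\big].
$$

*At a special vertex,* we have $L\ge j\ge1$ exactly when the vertex is unmarked, $J\ge j$, and the subtrees of the first $j-1$ children contain no mark. Thus
$$
\mathbb P(L\ge j)=(1-\theta)\,\mathbb P(J\ge j)\,z^{j-1},
$$
and $\mathbb EL\le\mu$. The search moves to the special child with probability $(1-\theta)\mathbb Ez^{J-1}\le1-\phi$.

*At a normal vertex,* we are conditioning on an event of probability $q$. So for $j\ge1$, by (4),
$$
\mathbb P(L=j)=\frac{(1-\theta)\,\mathbb P(\xi\ge j)\,z^{j-1}\,q}{q}\le\mathbb P(J=j)\,z^{j-1}.
$$
Hence $\mathbb EL\le\mathbb E[Jz^{J-1}]\le\mu$. The search continues with probability at most $\mathbb Ez^{J-1}=1-\phi$.

The search visits special vertices first and normal vertices afterwards. At each visited vertex, the current phase ends with conditional probability at least $\phi$. So each of the two phases visits at most $1/\phi$ vertices on average. Therefore the search stops, and $\mathbb E\,d(o,X)\le2\mu/\phi$.

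Finally, $\mu=1+z\phi/q$ by (5). Using (6),
$$
\frac\mu\phi\le\frac1\phi+\frac1q\le\frac{2}{\pi_0q}=\frac{2r}{\pi_0}.\qquad∎
$$

*Proof of (10).* Fix $\mathcal T$ and a square-summable function $u$. Cauchy–Schwarz along a shortest path from $o$ to $X$ gives
$$
u(o)^2\le2u(X)^2+2\big(u(o)-u(X)\big)^2\le2u(X)^2+2\,d(o,X)\,\mathcal E(u).
$$
Now average over the marks. Since $X$ is marked, $\mathbb P(X=x\mid\mathcal T)\le\theta$ for every vertex $x$. With $D=\mathbb E[d(o,X)\mid\mathcal T]$, we get
$$
u(o)^2\le2\theta\|u\|^2+2D\,\mathcal E(u)\le(2\theta t+2D)\,Q_t(u).
$$
By (8), $g(t)\le2\theta t+2D$. Take expectations, and use (12) and Lemma 5. ∎

### Lower bound: one test function

The *chain* is the set of special vertices and their children.

**Lemma 6.** *Let $\rho\ge1$, and let $A$ be the set of chain vertices at distance less than $\rho$ from $o$. Then $\mathbb E|A|\le9\rho$.*

*Proof.* Let $o=x_0,x_1,\dots$ be the special vertices, where $x_i$ is child number $J_i$ among the $K_i$ children of $x_{i-1}$. The pairs $(K_i,J_i)$ are independent copies of $(K,J)$. Define the bounded stopping time
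$$
N=\min\{i:J_1+\dots+J_i\ge2\rho\}.
$$
By (3), $d(o,x_N)\ge\rho$, and at most $K_i\wedge2\rho$ children of $x_{i-1}$ belong to $A$. Hence $|A|\le1+\sum_{i=1}^N(K_i\wedge2\rho)$.

Since $K\le J+(K+1-J)$, (4) gives $\mathbb E[K\wedge2\rho]\le2\,\mathbb E[J\wedge2\rho]$. Applying Wald's identity twice,
$$
\mathbb E|A|\le1+2\,\mathbb EN\;\mathbb E[J\wedge2\rho]=1+2\,\mathbb E\sum_{i=1}^N(J_i\wedge2\rho).
$$
In the last sum, the first $N-1$ terms total less than $2\rho$ and the final term is at most $2\rho$. So $\mathbb E|A|\le1+8\rho\le9\rho$. ∎

*Proof of (11).* Take $\rho=\varepsilon r$ in Lemma 6. The *bush* of a chain vertex $x$ is its subtree if $x$ is normal, and is $\{x\}$ if $x$ is special. The bushes are finite and partition the vertices of $\mathcal L$. Let $M$ be the total size of the bushes of the vertices of $A$.

For each chain vertex $x$, set
$$
u=\big(1-d(o,x)/\rho\big)_+\quad\text{on the whole bush of }x.
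$$
Then $u(o)=1$ and $\|u\|^2\le4M$. An edge on which $u$ varies joins two chain vertices, at least one of them in $A$, and $u$ varies by at most $1/\rho$ along it. So (8) gives
$$
\frac1{g(t)}\le Q_t(u)\le\frac{4|A|}{\rho^2}+\frac{4M}{t}.\tag{13}
$$

By Markov's inequality, $\mathbb P(|A|\ge r)\le9\varepsilon$.

To bound $M$, condition on the pairs $(K_i,J_i)$, which determine $A$. Each bush then contains a mark with probability at most $q$. A union bound over the bushes of $A$ gives
$$
\mathbb E\big[1-(1-\theta)^M\big]\le q\,\mathbb E|A|\le9\varepsilon.
$$
If $M\ge1/\theta$, then $1-(1-\theta)^M\ge1-e^{-1}>1/2$. Hence $\mathbb P(M\ge1/\theta)\le18\varepsilon$.

So, with probability at least $1-27\varepsilon$, both $|A|<r$ and $M<1/\theta$. On that event, (13) and (12) give
$$
\frac1{g(t)}\le\frac4{\varepsilon^2r}+\frac4{\theta t}\le\frac{8}{\varepsilon^2r}.\qquad∎
$$

## 4. Proofs of the theorems

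*Proof of Theorem 2.* Since $1\le\deg o\le4$, it suffices to estimate $a_{2n}$.

**Annealed bounds.** By (10), and by (11) with $\varepsilon=1/54$, there are $c_0,C_0>0$ such that
$$
c_0\,r(t)\le\mathbb E\,g(t)\le C_0\,r(t)
$$
for all large $t$. Fix $b\ge1$ with $c_0b^{1/3}\ge8C_0+1$. Take expectations in (9) with $t=bn$, and use (7). For all large $n$,
$$
\frac{r(n)}{bn}\le\mathbb E\,a_{2n}\le\frac{8C_0\,r(n)}{n}.
$$

**Quenched bounds.** At $t=2^k$, apply Markov's inequality to (10), and apply (11) with $\varepsilon=k^{-2}$. By (7), this $\varepsilon$ is admissible for large $k$. We find that
$$
\tfrac18k^{-4}\,r(2^k)\le g(2^k)\le k^2\,r(2^k)
$$
fails with probability $O(k^{-2})$. By Borel–Cantelli, almost surely it holds for all large $k$. Monotonicity of $g$ and (7) then give constants $c_1,C_1>0$ such that, almost surely, for all large $t$,
$$
c_1(\log t)^{-4}\,r(t)\le g(t)\le C_1(\log t)^2\,r(t).\tag{14}
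$$
The upper bound on $a_{2n}$ follows from (9).

For the lower bound, take $t=n(\log n)^{21}$. Then $r(t)\ge(\log n)^7r(n)$ by (7). So (14) gives $g(t)\ge\frac12c_1(\log n)^3r(n)$ for large $n$, whereas $g(n)\le C_1(\log n)^2r(n)$. By (9), for all large $n$,
$$
a_{2n}\ge\frac{c_1}{4}(\log n)^{-18}\,\frac{r(n)}n.\qquad∎
$$

*Proof of Theorem 1.* It remains to find the exponent of $r(n)$. By Fubini's theorem,
$$
m(q):=\mathbb E\big[\xi\min(1,q\xi)\big]=\int_0^q\mathbb E[\xi^2;\,\xi\le1/s]\,ds .
$$
If $\alpha>1$, then (1) gives $m(q)=q^{\alpha-1+o(1)}$ as $q\to0$. The same holds for $\alpha=1$, because $q\,\mathbb E[\xi^2;\xi\le1/q]\le m(q)\le1$.

For integers $0\le i<k$,
$$
\frac{i}{2k}\min(1,qk)\le\frac12\min(1,qi)\le1-(1-q)^i\le\min(1,qk).
$$
Take $k=\xi$, sum over $i$, and take expectations. By (5) and the bound $\mathbb E\min(1,q\xi)\le q$,
$$
\tfrac14\big(m(q)-q\big)\le\phi(q)\le m(q).
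$$
Together with (6), this gives $\phi\le m\le(4+1/\pi_0)\phi$. Hence $\phi(q)=q^{\alpha-1+o(1)}$.

For $r=r(n)$ we therefore have $n=r^2/\phi(1/r)=r^{\alpha+1+o(1)}$, so
$$
\frac{r(n)}n=n^{-\alpha/(\alpha+1)+o(1)}.
$$
Theorem 2 now gives $d_s=2\alpha/(\alpha+1)$ almost surely, and $\bar d_s=2\alpha/(\alpha+1)$. ∎
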